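\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\prox}[1]{\mathrm{prox}_{\eta g}\left(#1\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}

\title{Stochastic Extragradient When Only the Mean\\ Is Strongly Monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of stochastic variational inequalities with
$L$-Lipschitz samples, a $\mu$-strongly monotone mean, and variance bounded by
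$\sigma^2$ only at the solution. We first show that the same-sample
extragradient method of \citet{mishchenko2020} keeps its linear rate when the
regularizer is merely convex and the samples are merely monotone. This lowers
the best known dependence on the condition number for such problems from
$(L/\mu)^2$ to $L/\mu$. Monotonicity of the samples cannot be dropped. If they
are $\rho$-hypomonotone, for any $0\le\rho\le L$, we prove that the number of
operator evaluations needed to reach mean squared error $\eps$ from distance $R$
is $\Theta\bigl(\frac{L}{\mu}(1+\frac{\rho}{\mu})\log\frac{R^2}{\eps}
+\frac{\sigma^2}{\mu^2\eps}\bigr)$. The lower bound applies to all randomized
algorithms, including those that reuse samples. The upper bound is attained by a
new variant of extragradient with two evaluations per step.
\end{abstract}

\section{Introduction}

In smooth convex minimization it is well understood what must hold for every
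sample and what is needed only on average. If the samples are convex and smooth,
then strong convexity of their mean and a variance bound at the minimizer give
stochastic gradient descent a complexity that is linear in the condition number
\citep{needell2014}. For variational inequalities, the guarantees under the
analogous assumptions have been quadratic in the condition number. We remove this
discrepancy, and then find exactly how the complexity grows as the samples lose
monotonicity.

The problem is to find $x^*\in\R^d$ such that
\begin{equation}\label{eq:vi}
 g(x)-g(x^*)+\ip{F(x^*)}{x-x^*}\ge0\qquad\text{for all }x\in\R^d .
\end{equation}
Here $g\colon\R^d\to\R\cup\{+\infty\}$ is proper, convex and lower
semicontinuous, and $F(x)=\EE F(x;\xi)$ is accessible through independent samples
$\xi$. Constrained saddle point problems are the main example.

Our starting point is Theorem~2 of \citet{mishchenko2020}. It states that if the
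samples are monotone and $L$-Lipschitz, their variance at $x^*$ is at most
$\sigma^2$, and $g$ is $\mu$-strongly convex, then same-sample extragradient
(Algorithm~\ref{alg:seg}) with $\eta\le1/(2L)$ satisfies
\begin{equation}\label{eq:source}
 \EE\|x^t-x^*\|^2\le(1-2\eta\mu/3)^t\|x^0-x^*\|^2+3\eta\sigma^2/\mu .
\end{equation}
All the curvature in \eqref{eq:source} comes from $g$, so every sampled problem is
strongly monotone by itself. This excludes the common situation in which a sample
acts on few directions and curvature appears only after averaging.

We prove three things. First, a bound of the form \eqref{eq:source} holds for the
same algorithm, and for every $\eta<1/L$, when the curvature comes from the mean
operator (Theorem~\ref{th:monotone}). Second, for samples that are
$\rho$-hypomonotone, a small modification of the algorithm reaches
$\EE\|x-x^*\|^2\le\eps$ from distance $R$ after a number of evaluations of order
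\begin{equation}\label{eq:main}
 \frac L\mu\Bigl(1+\frac\rho\mu\Bigr)\log\frac{R^2}{\eps}
 +\frac{\sigma^2}{\mu^2\eps}
\end{equation}
(Theorem~\ref{th:secant}). Third, no algorithm does better
(Theorem~\ref{th:lower}). Since an $L$-Lipschitz operator is always
$L$-hypomonotone, this covers every problem with uniformly Lipschitz samples and a
strongly monotone mean.

\subsection{Related work}

Extragradient is due to \citet{korpelevich1976}, and its version with two
independent samples per step was analyzed by \citet{juditsky2011}. The closest
improvement of \eqref{eq:source} is that of \citet{gorbunov2022}. For $g=0$, they
let each sample have its own modulus $\mu_\xi$ of strong monotonicity relative to
$x^*$, possibly negative. With two stepsizes, they obtain a rate governed by
$L/\bar\mu$, where $\bar\mu=\EE\mu_\xi^+-4\,\EE\mu_\xi^-$. This is an average of
moduli, and it can be zero when the modulus of the average is large.

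The results that use the modulus of the mean pay for it through a condition on the
noise. \citet{loizou2021} assume expected cocoercivity. The independent-sample
bound of \citet{gorbunov2022} contains $\delta/\mu^2$ when the variance at $x$ is
at most $\delta\|x-x^*\|^2+\sigma^2$. Recently, \citet{ji2026} obtained the factor
$(L+\varsigma)/\mu$ when the variance is at most
$\varsigma\ip{F(x)-F(x^*)}{x-x^*}+\sigma^2$, and \citet{novoselov2026} obtained the
condition number of $F$ times a strong growth constant. These results do not
require uniformly Lipschitz samples, but in our setting they are all quadratic in
$L/\mu$ in the worst case. For example, let $L\ge4\mu$ and
\begin{equation}\label{eq:example}
 F(x;\xi)=2\mu x_ie_i+\tfrac{sL}{2}(x_2,-x_1),\qquad x\in\R^2,
\end{equation}
where $\xi=(i,s)$ is uniform on $\{1,2\}\times\{\pm1\}$. The samples are monotone
and $L$-Lipschitz, $F(x)=\mu x$, and $\sigma=0$. Yet $\bar\mu=0$, and the variance
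at $x$ is at least $L^2\|x\|^2/4$. So each bound above is either void or has a
factor of at least order $(L/\mu)^2$.

Other work on the same-sample method addresses different questions.
\citet{chae2024} study shuffling, and \citet{yoon2026} study gap functions and
almost sure convergence. The latter also show that the method can fail if the
samples are not Lipschitz. For finite sums of nonconvex functions, a term of the
form $L\rho/\mu^2$ appears in the analysis of SVRG by \citet{allenzhu2016}. Their
argument relies on the operators being gradients.

Lower bounds that hide each oracle answer with a fixed probability are used by
\citet{arjevani2023} and \citet{novoselov2026}. The same device gives the term
$L/\mu$ in \eqref{eq:main}, and the term $\sigma^2/(\mu^2\eps)$ is classical. We
know of no earlier lower bound that is superlinear in $L/\mu$ for uniformly
Lipschitz samples that all vanish at the solution.

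\subsection{Theoretical background}

We write $F_\xi=F(\cdot;\xi)$ and assume that \eqref{eq:vi} has a solution $x^*$.
The first three assumptions are in force throughout.

\begin{assumption}\label{as:lip}
Almost surely, $\|F_\xi(x)-F_\xi(y)\|\le L\|x-y\|$ for all $x,y\in\R^d$.
\end{assumption}

\begin{assumption}\label{as:mu}
There are $\mu_F,\mu_g\ge0$ with $\mu:=\mu_F+\mu_g\in(0,L]$ such that $g$ is
$\mu_g$-strongly convex and
\[
 \ip{F(x)-F(x^*)}{x-x^*}\ge\mu_F\|x-x^*\|^2\qquad\text{for all }x\in\R^d .
\]
\end{assumption}
This holds if the mean $F$ is $\mu_F$-strongly monotone. The requirement
$\mu\le L$ can always be met by decreasing $\mu_g$.

\begin{assumption}\label{as:var}
$\EE\|F_\xi(x^*)-F(x^*)\|^2\le\sigma^2$.
\end{assumption}

The last assumption measures how far the samples are from being monotone.

\begin{assumption}\label{as:hypo}
For some $\rho\in[0,L]$, the samples are almost surely $\rho$-hypomonotone:
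\[
 \ip{F_\xi(x)-F_\xi(y)}{x-y}\ge-\rho\|x-y\|^2\qquad\text{for all }x,y\in\R^d .
\]
\end{assumption}
For $\rho=0$ this is monotonicity, and for $\rho=L$ it follows from
Assumption~\ref{as:lip}. The setting of \eqref{eq:source} is $\rho=\mu_F=0$.

\begin{algorithm}[t]
\caption{Same-sample stochastic extragradient \citep{mishchenko2020}}
\label{alg:seg}
\begin{algorithmic}[1]
\Require $x^0\in\R^d$, stepsize $\eta>0$
\For{$t=0,1,2,\ldots$}
 \State Draw $\xi^t$
 \State $y^t=\prox{x^t-\eta F(x^t;\xi^t)}$
 \State $x^{t+1}=\prox{x^t-\eta F(y^t;\xi^t)}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Secant stochastic extragradient}
\label{alg:secant}
\begin{algorithmic}[1]
\Require $x^0\in\R^d$, stepsize $\eta>0$, weight $\alpha\in(0,1]$
\For{$t=0,1,2,\ldots$}
 \State Draw $\xi^t$
 \State $y^t=\prox{x^t-\eta F(x^t;\xi^t)}$
 \State $z^t=x^t+(y^t-x^t)/\alpha$
 \State $x^{t+1}=\prox{x^t-\eta\bigl[(1-\alpha)F(x^t;\xi^t)+\alpha F(z^t;\xi^t)\bigr]}$
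\EndFor
\end{algorithmic}
\end{algorithm}

\section{Theory}

The progress of one step of Algorithm~\ref{alg:seg} is measured by
$\ip{F_\xi(y)-F_\xi(x^*)}{y-x^*}$, where $y$ is the extrapolated point. Since $y$
depends on $\xi$, taking expectation does not produce the mean operator. One can
replace $y$ by a deterministic point $p$ using Lipschitzness, but the error is of
order $L\|y-p\|\,\|p-x^*\|$. Absorbing it forces $\eta\lesssim\mu/L^2$.

The next inequality makes the error quadratic in $\|y-p\|$, at the price of moving
$p$ towards the solution. All proofs are in Appendix~\ref{sec:proofs}.

\begin{theorem}\label{th:four}
Let $G\colon\R^d\to\R^d$ be monotone and $M$-Lipschitz with $G(0)=0$, and put
$h(x)=\ip{G(x)}{x}\ge0$. For all $p,u\in\R^d$ and $\theta\in(0,1)$,
\[
 h(p+u)\ge\frac{h(\theta p)+h(\theta(p+2u))}{2\theta}
 -\frac{\theta}{1-\theta}M\|u\|^2 .
\]
\end{theorem}

For instance, $\theta=1/2$ gives $h(y)\ge h(p/2)-M\|y-p\|^2$ for all $y$ and $p$.
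This holds although $G$ need not be differentiable, cocoercive or a gradient. We
use it with $p=\EE y$. The error is then a multiple of the variance of $y$, which
the extragradient step can absorb with $\eta$ of order $1/L$.

\subsection{Monotone samples}

\begin{theorem}\label{th:monotone}
Let Assumptions~\ref{as:lip}--\ref{as:hypo} hold with $\rho=0$. Take any
$0<\eta<1/L$ and put $q=1-\eta^2L^2$. Then Algorithm~\ref{alg:seg} satisfies
\[
 \EE\|x^t-x^*\|^2\le\Bigl(1-\frac{q\eta\mu}{6}\Bigr)^t\|x^0-x^*\|^2
 +\frac{12\eta\sigma^2}{q^2\mu}.
\]
\end{theorem}

For $\eta\le1/(2L)$ we have $q\ge3/4$. Up to numerical constants, this is then
\eqref{eq:source} with $\mu_F+\mu_g$ in place of $\mu_g$. In example
\eqref{eq:example} it gives $O(\frac L\mu\log\frac{R^2}{\eps})$ iterations. The
range of stepsizes cannot be enlarged: for $F_\xi(x)=Lx$ and $g=0$, one step
multiplies $x^t$ by $1-\eta L+\eta^2L^2$, which is at least one when $\eta\ge1/L$.

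\subsection{Nonmonotone samples}

When $\rho>0$, we can apply Theorem~\ref{th:four} to $F_\xi+\rho I$. To retain
$\mu$ after subtracting $\rho$, we may lose only a fraction $\mu/(\mu+\rho)$ of the
curvature. Iterating the inequality over dyadic scales achieves this.

\begin{theorem}\label{th:hypo}
Let Assumptions~\ref{as:lip}--\ref{as:hypo} hold, and put
$m=\lceil\log_2(8+8\rho/\mu)\rceil$ and $K=m^22^m$. For $0<\eta\le1/(24KL)$,
Algorithm~\ref{alg:seg} satisfies
\[
 \EE\|x^t-x^*\|^2\le\Bigl(1-\frac{\eta\mu}{3}\Bigr)^t\|x^0-x^*\|^2
 +\frac{6\eta\sigma^2}{\mu}.
\]
\end{theorem}

Here $K$ is of order $(1+\rho/\mu)\log^2(2+\rho/\mu)$. Algorithm~\ref{alg:secant}
removes the logarithm. It replaces $F_\xi(y^t)$ by a linear interpolation between
$x^t$ and a point $z^t$ farther along the same line. It still uses two evaluations
per step, and it coincides with Algorithm~\ref{alg:seg} when the samples are
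affine. Long exploration steps were proposed by \citet{hsieh2020} and are also used
by \citet{gorbunov2022}. The difference here is that the far evaluation receives
only a small weight $\alpha$. The analysis needs much less than
Assumption~\ref{as:hypo}.

\begin{theorem}\label{th:secant}
Let Assumptions~\ref{as:lip}--\ref{as:var} hold. Suppose that there is a random
variable $\rho_\xi\in[0,L]$ with $\EE\rho_\xi\le\rho$ such that, almost surely,
\begin{equation}\label{eq:star}
 \ip{F_\xi(x)-F_\xi(x^*)}{x-x^*}\ge-\rho_\xi\|x-x^*\|^2
 \qquad\text{for all }x\in\R^d .
\end{equation}
Take $0<\eta\le\min\bigl\{\frac1{24L},\frac{\mu}{160L\rho}\bigr\}$ and
$\alpha=12\eta L$. Then Algorithm~\ref{alg:secant} satisfies
\[
 \EE\|x^t-x^*\|^2\le\Bigl(1-\frac{\eta\mu}{2}\Bigr)^t\|x^0-x^*\|^2
 +\frac{8\eta\sigma^2}{\mu}.
\]
\end{theorem}

In the setting of \citet{gorbunov2022} with $\bar\mu>0$, one can take
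$\rho=\EE\mu_\xi^-$ and $\mu=\EE\mu_\xi=\bar\mu+3\rho$. So
Theorem~\ref{th:secant} recovers the factor $L/\bar\mu$, and it continues to apply
when $\bar\mu\le0$, provided that Assumption~\ref{as:mu} holds.

A standard stepsize schedule \citep{stich2019} turns these bounds into
complexities.

\begin{corollary}\label{cor:upper}
Let $\|x^0-x^*\|\le R$ and $0<\eps\le R^2/2$. With suitable nonincreasing
stepsizes, one reaches $\EE\|x^t-x^*\|^2\le\eps$ after
\[
 t=O\Bigl(\Gamma\log\frac{R^2}{\eps}+\frac{\sigma^2}{\mu^2\eps}\Bigr)
\]
iterations, where
\begin{enumerate}
\item $\Gamma=\frac L\mu$ in the setting of Theorem~\ref{th:monotone};
\item $\Gamma=\frac L\mu(1+\frac\rho\mu)\log^2(2+\frac\rho\mu)$ in the setting of
Theorem~\ref{th:hypo};
\item $\Gamma=\frac L\mu(1+\frac\rho\mu)$ in the setting of
Theorem~\ref{th:secant}, with $\alpha_t=12\eta_tL$.
\end{enumerate}
\end{corollary}

\section{Lower bounds}

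One may hope that a better method achieves $\Gamma=L/\mu$ without any monotonicity
of the samples. We show that none does.

An \emph{algorithm with $T$ queries} knows the dimension, $g$, $x^0$ and the
parameters $L,\mu,\rho,\sigma,R$. At each query it chooses a point $x$ and either a
fresh sample or any sample that it used before, and it observes $F(x;\xi)$. After
$T$ queries it outputs a point $\hat x$. Its choices are arbitrary measurable
functions of the past answers and of its own randomness.

\begin{theorem}\label{th:lower}
Let $L\ge2\mu>0$, $0\le\rho\le L$, $\sigma\ge0$ and $R>0$. Fix an algorithm with
$T$ queries. Each statement below holds for some problem that satisfies
Assumptions~\ref{as:lip}--\ref{as:hypo}, with $g=0$, $x^0=0$, $\|x^*\|\le R$ and a
$\mu$-strongly monotone mean.
\begin{enumerate}
\item[(a)] $\EE\|\hat x-x^*\|^2\ge R^2\,4^{-\mu T/L}$.
\item[(b)] If $T\ge1$, then
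$\EE\|\hat x-x^*\|^2\ge\min\{R^2/4,\ \sigma^2/(16\mu^2T)\}$.
\item[(c)] If $\rho\ge648\mu$, then with probability at least $1/2$,
\[
 \|\hat x-x^*\|^2\ge\frac{R^2}{6}\,64^{-10^5\mu^2T/(L\rho)} .
\]
\end{enumerate}
In (a) and (c), all samples vanish at $x^*$.
\end{theorem}

Parts (a) and (b) are standard, and the new part is (c). Its hard problem has a
sequence of nested balls that shrink geometrically to $x^*$. Outside each ball, the
samples carry noise proportional to its radius, so locating the ball takes of order
$L\rho/\mu^2$ queries. The noise is switched off inside the ball, but in high
dimension the algorithm cannot get there by guessing. Comparing the true oracle
with truncated ones follows the approach to randomized lower bounds of
\citet{woodworth2016} and \citet{arjevani2023}.

\begin{corollary}\label{cor:minimax}
Let $L\ge2\mu>0$, $0\le\rho\le L$, $\sigma\ge0$ and $0<\eps\le R^2/144$. Consider
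all problems, in all dimensions, that satisfy
Assumptions~\ref{as:lip}--\ref{as:hypo} and $\|x^0-x^*\|\le R$. The least number of
queries that guarantees $\EE\|\hat x-x^*\|^2\le\eps$ on all of them is
\[
 \Theta\Bigl(\frac L\mu\Bigl(1+\frac\rho\mu\Bigr)\log\frac{R^2}{\eps}
 +\frac{\sigma^2}{\mu^2\eps}\Bigr),
\]
with absolute constants. Algorithm~\ref{alg:secant} attains this for every $\rho$.
Algorithm~\ref{alg:seg} attains it when $\rho=O(\mu)$.
\end{corollary}

\section{Discussion}

For uniformly Lipschitz samples, the complexity passes from $L/\mu$ to $(L/\mu)^2$
linearly in $\rho$. The uniform bound on the Lipschitz constants is essential for
the faster rate. Indeed, take $F_\xi(x)=(L^2/\mu)\,\xi\,(x-x^*)$ with $\xi$
Bernoulli of mean $\mu^2/L^2$. These samples are monotone and $L$-Lipschitz in mean
square, and the proof of Theorem~\ref{th:lower}(a) gives the lower bound
$R^2(1-\mu^2/L^2)^T$.

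Two questions remain. We do not know whether the squared logarithm in
Theorem~\ref{th:hypo} is necessary for Algorithm~\ref{alg:seg} with nonlinear
samples. Also, like \citet{mishchenko2020}, we impose the assumptions on all of
$\R^d$. Our proofs use them at points that may lie outside the domain of $g$, and
Algorithm~\ref{alg:secant} may query such points. Samples that are defined only on
a constraint set would need a different argument.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{th:four}}

Put $D(a,b)=\ip{G(a)-G(b)}{a-b}$, so that $D\ge0$ and $h(a)=D(a,0)$. Suppose that
points $a_i$ and weights $\lambda_i$ satisfy $\sum_i\lambda_i=0$ and
$\sum_i\lambda_ia_i=0$. Expanding $D$ gives
\[
 \sum_{i<j}\lambda_i\lambda_jD(a_i,a_j)
 =\Bigl(\sum_j\lambda_j\Bigr)\sum_i\lambda_ih(a_i)
 -\Bigl\langle\sum_i\lambda_iG(a_i),\sum_j\lambda_ja_j\Bigr\rangle=0 .
\]
This is the equilibrium stress identity from the theory of expansive motions; see
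\citet{rote2003}. Apply it to the points
\[
 0,\qquad y=p+u,\qquad z=\theta p,\qquad w=\theta(p+2u)
\]
with weights $1-\theta,\ \theta,\ -\frac12,\ -\frac12$. We obtain
\[
 \theta(1-\theta)h(y)+\frac14D(z,w)
 =\frac{1-\theta}{2}\bigl(h(z)+h(w)\bigr)+\frac\theta2\bigl(D(y,z)+D(y,w)\bigr).
\]
The last term is nonnegative, and $D(z,w)\le M\|z-w\|^2=4\theta^2M\|u\|^2$.
Dividing by $\theta(1-\theta)$ proves the claim. \qed

\subsection*{Proof of Theorem~\ref{th:monotone}}

The following notation is shared by the proofs of
Theorems~\ref{th:monotone}--\ref{th:secant}. Translate the problem so that
$x^*=0$. Condition on $x=x^t$, and let $\EE$ be the expectation over $\xi=\xi^t$.
Write $y=y^t$, $x^+=x^{t+1}$, $q=1-\eta^2L^2$ and
\[
 G_\xi=F_\xi-F_\xi(0),\qquad h_\xi(p)=\ip{G_\xi(p)}{p},\qquad
 \bar y=\EE y,\qquad V=\EE\|y-\bar y\|^2 .
\]
The vector $y$ is square integrable by Assumptions~\ref{as:lip} and~\ref{as:var},
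since the proximal map is nonexpansive. For every deterministic $p$,
\begin{equation}\label{eq:facts}
 \EE h_\xi(p)\ge\mu_F\|p\|^2,\qquad \EE\|y-p\|^2=\|\bar y-p\|^2+V .
\end{equation}
We also use the elementary bound
\begin{equation}\label{eq:harmonic}
 a\|x-p\|^2+b\|p\|^2\ge\frac{ab}{a+b}\|x\|^2\qquad(a>0,\ b\ge0).
\end{equation}
In each of the three proofs we establish a recursion
\begin{equation}\label{eq:rec}
 \EE\|x^+\|^2\le(1-a\eta\mu)\|x\|^2+C\eta^2\sigma^2 .
\end{equation}
Unrolling it gives
$\EE\|x^t\|^2\le(1-a\eta\mu)^t\|x^0\|^2+C\eta\sigma^2/(a\mu)$.

We begin with the usual extragradient estimate. It follows
\citet{mishchenko2020}, but allows a general update direction.

\begin{lemma}\label{lem:step}
Let $y=\prox{x-\eta F_\xi(x)}$ and $x^+=\prox{x-\eta v}$, where the random vector
$v$ satisfies $\|v-F_\xi(x)\|\le L\|y-x\|$. Then for every $c>0$,
\[
 \EE\|x^+\|^2\le\|x\|^2-q\,\EE\|x-y\|^2+cV+\frac{\eta^2\sigma^2}{c}
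 -2\eta\,\EE\ip{v-F_\xi(0)}{y}-\eta\mu_g\EE\|y\|^2 .
\]
\end{lemma}

\begin{proof}
The optimality conditions of the two proximal steps give
\begin{align*}
 \ip{x^+-x+\eta v}{-x^+}&\ge\eta\bigl(g(x^+)-g(0)\bigr),\\
 \ip{y-x+\eta F_\xi(x)}{x^+-y}&\ge\eta\bigl(g(y)-g(x^+)\bigr).
\end{align*}
Add them, multiply by two and expand the inner products into squares:
\[
 \|x^+\|^2\le\|x\|^2-\|x-y\|^2-\|x^+-y\|^2+2\eta\ip{v-F_\xi(x)}{y-x^+}
 -2\eta\bigl(\ip vy+g(y)-g(0)\bigr).
\]
By Young's inequality,
$2\eta\ip{v-F_\xi(x)}{y-x^+}\le\eta^2L^2\|x-y\|^2+\|x^+-y\|^2$. By \eqref{eq:vi} we
have $-F(0)\in\partial g(0)$, so $g(y)-g(0)\ge-\ip{F(0)}{y}+\frac{\mu_g}2\|y\|^2$.
With $\nu=F_\xi(0)-F(0)$, it follows that
\[
 \|x^+\|^2\le\|x\|^2-q\|x-y\|^2-2\eta\ip{v-F_\xi(0)}{y}-\eta\mu_g\|y\|^2
 -2\eta\ip\nu y .
\]
Finally, $\EE\nu=0$, and therefore
$-2\eta\,\EE\ip\nu y=-2\eta\,\EE\ip{\nu}{y-\bar y}\le\eta^2\sigma^2/c+cV$.
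\end{proof}

For Algorithm~\ref{alg:seg} we have $v=F_\xi(y)$, so
$\ip{v-F_\xi(0)}{y}=h_\xi(y)$. Choose $\theta=q/(4+q)$. Then
$\theta/(1-\theta)=q/4$ and $q/5\le\theta<1$. Apply Theorem~\ref{th:four} to
$G_\xi$ with $p=\bar y$ and $u=y-\bar y$, and drop the nonnegative term
$h_\xi(\theta(p+2u))$. The point $\theta\bar y$ is deterministic, so
\eqref{eq:facts} gives
\[
 \EE h_\xi(y)\ge\frac{\EE h_\xi(\theta\bar y)}{2\theta}-\frac{qL}{4}V
 \ge\frac{q\mu_F}{10}\|\bar y\|^2-\frac{qL}{4}V .
\]
Insert this into Lemma~\ref{lem:step} with $c=q/2$, and use
$\EE\|y\|^2\ge\frac q5\|\bar y\|^2$:
\[
 \EE\|x^+\|^2\le\|x\|^2
 -q\Bigl(\|x-\bar y\|^2+\frac{\eta\mu}{5}\|\bar y\|^2\Bigr)
 -\frac q2(1-\eta L)V+\frac{2\eta^2\sigma^2}{q}.
\]
The term with $V$ is nonpositive. By \eqref{eq:harmonic} and $\eta\mu\le1$, the
first parenthesis is at least
$\frac{\eta\mu}{5+\eta\mu}\|x\|^2\ge\frac{\eta\mu}{6}\|x\|^2$. This is
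\eqref{eq:rec} with $a=q/6$ and $C=2/q$. \qed

\subsection*{Proof of Theorem~\ref{th:hypo}}

We now keep the term that was dropped above, and bound it by
Theorem~\ref{th:four} again.

\begin{lemma}\label{lem:dyadic}
For every integer $m\ge1$ there are $\tau_1,\dots,\tau_m\in(0,1)$, depending only
on $m$, such that $\sum_{k=1}^m2^{-k}\tau_k\ge1-2^{1-m}$ and, in the setting of
Theorem~\ref{th:four},
\[
 h(p+u)\ge\sum_{k=1}^m\frac{h(\tau_kp)}{2^k\tau_k}-m^22^mM\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\theta_k=1-2^{k-m}/(2m)$, $\tau_0=1$ and $\tau_k=\theta_k\tau_{k-1}$. Then
$1-\tau_k\le\sum_{j\le k}(1-\theta_j)\le2^{k-m}/m$. Hence
$\sum_{k=1}^m2^{-k}\tau_k\ge(1-2^{-m})-2^{-m}$.

Let $A_k=h(\tau_k(p+2^ku))/(2^k\tau_k)$. Apply Theorem~\ref{th:four} to the
vectors $\tau_{k-1}p$ and $2^{k-1}\tau_{k-1}u$ with $\theta=\theta_k$, and divide
by $2^{k-1}\tau_{k-1}$:
\[
 A_{k-1}\ge\frac{h(\tau_kp)}{2^k\tau_k}+A_k
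 -\frac{2^{k-1}\tau_k}{1-\theta_k}M\|u\|^2 .
\]
The last coefficient equals $m2^m\tau_k\le m2^m$. Sum over $k=1,\dots,m$, and use
$A_0=h(p+u)$ and $A_m\ge0$.
\end{proof}

The operator $G_\xi+\rho I$ is monotone and $2L$-Lipschitz. Apply
Lemma~\ref{lem:dyadic} to it with $p=\bar y$ and $u=y-\bar y$, take expectation and
use \eqref{eq:facts}:
\[
 \EE h_\xi(y)+\rho\bigl(\|\bar y\|^2+V\bigr)
 \ge(\mu_F+\rho)(1-2^{1-m})\|\bar y\|^2-2KLV .
\]
By the choice of $m$ we have $2^{1-m}(\mu_F+\rho)\le\mu/4$. Also $\rho\le KL$, so
\[
 \EE h_\xi(y)+\frac{\mu_g}{2}\EE\|y\|^2
 \ge\Bigl(\mu_F+\frac{\mu_g}2-\frac\mu4\Bigr)\|\bar y\|^2-3KLV
 \ge\frac\mu4\|\bar y\|^2-3KLV .
\]
Use Lemma~\ref{lem:step} with $c=1/2$. Since $q\ge3/4$ and $6\eta KL\le1/4$, the
total coefficient of $V$ is nonpositive, and
\[
 \EE\|x^+\|^2\le\|x\|^2-\frac34\|x-\bar y\|^2-\frac{\eta\mu}{2}\|\bar y\|^2
 +2\eta^2\sigma^2 .
\]
By \eqref{eq:harmonic} and $\eta\mu\le3/4$, this gives \eqref{eq:rec} with $a=1/3$
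and $C=2$. \qed

\subsection*{Proof of Theorem~\ref{th:secant}}

Write $z=z^t$ and $v=(1-\alpha)F_\xi(x)+\alpha F_\xi(z)$. We have $\alpha\le1/2$
and $\|v-F_\xi(x)\|\le\alpha L\|z-x\|=L\|y-x\|$, so Lemma~\ref{lem:step} applies.
Since $y=(1-\alpha)x+\alpha z$, direct expansion gives
\[
 \ip{v-F_\xi(0)}{y}=(1-\alpha)h_\xi(x)+\alpha h_\xi(z)
 -\alpha(1-\alpha)\ip{G_\xi(z)-G_\xi(x)}{z-x}.
\]
The last term is at least $-\frac L\alpha\|y-x\|^2$. By \eqref{eq:star} and
$\rho_\xi\le L$,
\[
 \alpha h_\xi(z)\ge-\alpha\rho_\xi\bigl(2\|x\|^2+2\|z-x\|^2\bigr)
 \ge-2\alpha\rho_\xi\|x\|^2-\frac{2L}{\alpha}\|y-x\|^2 .
\]
The point $x$ is deterministic and $\alpha=12\eta L$. Taking expectation, we get
\[
 2\eta\,\EE\ip{v-F_\xi(0)}{y}
 \ge\bigl(\eta\mu_F-48\eta^2L\rho\bigr)\|x\|^2-\frac12\EE\|y-x\|^2 .
\]
Use Lemma~\ref{lem:step} with $c=1/4$. Since $V\le\EE\|x-y\|^2$ and
$q-\frac34\ge\frac15$,
\[
 \EE\|x^+\|^2\le\bigl(1-\eta\mu_F+48\eta^2L\rho\bigr)\|x\|^2
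 -\EE\Bigl[\frac15\|x-y\|^2+\eta\mu_g\|y\|^2\Bigr]+4\eta^2\sigma^2 .
\]
By \eqref{eq:harmonic}, the bracket is at least
$\frac{\eta\mu_g}{1+5\eta\mu_g}\|x\|^2\ge\frac45\eta\mu_g\|x\|^2$. The condition on
$\eta$ gives $48\eta^2L\rho\le\frac3{10}\eta\mu$. This proves \eqref{eq:rec} with
$a=1/2$ and $C=4$. \qed

\subsection*{Proof of Corollary~\ref{cor:upper}}

In all three cases, \eqref{eq:rec} holds with absolute constants $a$ and $C$ for
every $\eta\le\bar\eta$, where $a\mu\bar\eta\le1$ and $1/(\mu\bar\eta)=O(\Gamma)$.
In the first case, take $\bar\eta=1/(2L)$, $a=1/8$ and $C=8/3$.

Fix an integer $N\ge1$ and put $n_0=2/(a\mu\bar\eta)\ge2$. Use $\eta_t=\bar\eta$
for $t<N$, and $\eta_{N+s}=2/(a\mu(n_0+s))$ for $s\ge0$. Let
\[
 e_t=\EE\|x^t-x^*\|^2,\qquad A=R^2\exp(-a\mu\bar\eta N),\qquad
 B=\frac{4C\sigma^2}{a^2\mu^2}.
\]
The first $N$ steps give $e_N\le A+B/n_0$. If $e_{N+s}\le A+B/n$ with $n=n_0+s$,
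then
\[
 e_{N+s+1}\le\Bigl(1-\frac2n\Bigr)\Bigl(A+\frac Bn\Bigr)+\frac B{n^2}
 \le A+\frac{B}{n+1}.
\]
Hence $e_{2N}\le A+B/N$. Choose the least $N$ for which both terms are at most
$\eps/2$. \qed

\subsection*{Proof of Theorem~\ref{th:lower}}

Number the samples $\xi^1,\xi^2,\ldots$ in the order of their first use. The output
depends on at most the first $T$ of them.

\paragraph{Part (a).}
Let $d=1$, $x^*\in\{\pm R\}$ and $F_\xi(x)=L\xi(x-x^*)$, where $\xi$ is Bernoulli
with mean $\mu/L\le1/2$. The samples are monotone and $L$-Lipschitz, and
$F(x)=\mu(x-x^*)$. With probability $(1-\mu/L)^T\ge4^{-\mu T/L}$, the first $T$
samples are zero. On this event $\hat x$ does not depend on $x^*$, so its squared
error, averaged over the two signs, is at least $R^2$.

\paragraph{Part (b).}
Assume $\sigma>0$. Let $d=1$ and $F_\xi(x)=\mu(x-\xi)$ with
$\xi\sim\mathcal N(x^*,\sigma^2/\mu^2)$, where $x^*\in\{\pm r\}$ and
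$r=\min\{R,\sigma/(2\mu\sqrt T)\}$. The Kullback--Leibler divergence between the
two laws of $T$ samples is $2Tr^2\mu^2/\sigma^2\le1/2$. By Pinsker's inequality,
their total variation distance is at most $1/2$. So for one of the two signs,
$|\hat x-x^*|\ge r$ with probability at least $1/4$.

\paragraph{Part (c): construction.}
Set
\[
 k=\Bigl\lfloor\frac{L}{4\mu}\Bigr\rfloor,\qquad
 S=\frac19\sqrt{\frac{k\rho}{L}},\qquad
 n=\Bigl\lfloor\frac{kS^2}{8}\Bigr\rfloor,\qquad
 J=\Bigl\lfloor\frac Tn\Bigr\rfloor+1 .
\]
From $648\mu\le\rho\le L$ we get $k\ge162$, $k\ge L/(8\mu)$ and
$S^2\ge\rho/(648\mu)\ge1$. Therefore
\begin{equation}\label{eq:n}
 n\ge\frac{kS^2}{16}\ge\frac{L\rho}{10^5\mu^2}.
\end{equation}
Choose an integer $b$ such that $d=kb\ge8\log(2T+2)$. Split the coordinates of
$\R^d$ into $k$ blocks of size $b$, and let $P_1,\dots,P_k$ be the orthogonal
projections onto these blocks.

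The problem is indexed by unit vectors $v_1,\dots,v_J\in\{\pm1/\sqrt d\}^d$. Put
\[
 r_j=7R\cdot8^{-j},\qquad c_0=0,\qquad c_j=c_{j-1}+r_jv_j,
\]
and let $B_j$ be the open ball with center $c_j$ and radius $r_j/2$. Define the
cutoffs
\[
 \psi_j(x)=\min\Bigl\{1,\ \max\Bigl\{0,\ 2-\frac{4\|x-c_j\|}{r_j}\Bigr\}\Bigr\},
 \qquad j=1,\dots,J .
\]
The function $\psi_j$ is $(4/r_j)$-Lipschitz, vanishes outside $B_j$, and equals
one within distance $r_j/4$ of $c_j$.

A sample is $\xi=(i,\zeta_1,\dots,\zeta_J)$. The index $i$ is uniform on
$\{1,\dots,k\}$. The vector $\zeta_j$ takes values in $\{\pm S/\sqrt d\}^d$ and has
mean $v_j$; that is, each of its coordinates has the sign of the corresponding
coordinate of $v_j$ with probability $\frac12(1+1/S)$. The index and all these
coordinates are independent. With $\zeta_{J+1}=v_{J+1}=0$, define
\begin{gather*}
 w_j=r_j(v_j-\zeta_j)+r_{j+1}\zeta_{j+1},\qquad
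 H_\xi(x)=r_1\zeta_1+\sum_{j=1}^J\psi_j(x)w_j,\\
 F_\xi(x)=\frac L2P_i\bigl(x-H_\xi(x)\bigr).
\end{gather*}

\begin{lemma}\label{lem:valid}
The samples $F_\xi$ are $L$-Lipschitz and $\rho$-hypomonotone, and they all vanish
at $x^*=c_J$. Their mean is $\mu$-strongly monotone, and $\|x^*\|\le R$. Moreover,
$B_1\supset B_2\supset\dots\supset B_J$.
\end{lemma}

\begin{proof}
The closure of $B_{j+1}$ lies within distance $\frac32r_{j+1}=\frac3{16}r_j<r_j/4$
of $c_j$. So the balls are nested, and the closed shells
$\{r_j/4\le\|x-c_j\|\le r_j/2\}$ are pairwise disjoint. Every point therefore has a
neighborhood on which at most one $\psi_j$ is nonconstant. It follows that, for any
vectors $u_j$,
\begin{equation}\label{eq:lip}
 \sum_j\psi_j(\cdot)\,u_j\quad\text{is Lipschitz with constant}\quad
 \max_j\frac{4\|u_j\|}{r_j}.
\end{equation}

We have $\|c_J\|\le\sum_jr_j\le R$. Also $\|c_J-c_j\|\le r_j/7$, so
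$\psi_j(c_J)=1$ for all $j$. The terms with $\zeta_j$ then cancel in $H_\xi(c_J)$,
which gives $H_\xi(c_J)=c_J$ and $F_\xi(c_J)=0$.

Since $\EE w_j=r_{j+1}v_{j+1}$, the map $\EE H_\xi$ is $\frac12$-Lipschitz by
\eqref{eq:lip}. Thus $F(x)=\frac{L}{2k}(x-\EE H_\xi(x))$ is strongly monotone with
modulus $L/(4k)\ge\mu$.

Next, $\|P_iv_j\|\le1/\sqrt k$ and $\|P_i\zeta_j\|\le S/\sqrt k$. Hence
$\|P_iw_j\|\le r_j(1+S+S/8)/\sqrt k\le\frac{17}{8}r_jS/\sqrt k$. By \eqref{eq:lip},
the map $P_iH_\xi$ is Lipschitz with constant
$\ell:=9S/\sqrt k=\sqrt{\rho/L}\le1$. So $F_\xi$ is $L$-Lipschitz. For $u=x-x'$,
\[
 \ip{F_\xi(x)-F_\xi(x')}{u}
 \ge\frac L2\bigl(\|P_iu\|^2-\ell\|u\|\,\|P_iu\|\bigr)
 \ge-\frac{L\ell^2}{8}\|u\|^2\ge-\rho\|u\|^2 . \qedhere
\]
\end{proof}

\paragraph{Part (c): a simulated run.}
Draw $v_1,\dots,v_J$ independently and uniformly, and then draw the samples. Define
the truncated operators
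\[
 F^{(j)}_\xi(x)=\frac L2P_i\Bigl(x-r_1\zeta_1-\sum_{l<j}\psi_l(x)w_l\Bigr).
\]
The operator $F^{(j)}_\xi$ is determined by $i$, $v_1,\dots,v_{j-1}$,
$\zeta_1,\dots,\zeta_{j-1}$ and $P_i\zeta_j$. Because the balls are nested,
\begin{equation}\label{eq:agree}
 F^{(j)}_\xi(x)=F_\xi(x)\qquad\text{for }x\notin B_j .
\end{equation}
Put $j(t)=\lceil t/n\rceil$, so that $j(T+1)=J$. Run the algorithm with the same
samples and the same internal randomness, but answer its $t$-th query with
$F^{(j(t))}_\xi$ in place of $F_\xi$. Let $x_1,\dots,x_T$ be the query points of
this simulated run, and let $x_{T+1}$ be its output.

\begin{lemma}\label{lem:miss}
For every $t\le T+1$, we have $\PP(x_t\in B_{j(t)})\le e^{-d/8}$.
\end{lemma}

\begin{proof}
Let $j=j(t)$. Condition on the randomness of the algorithm, on
$v_1,\dots,v_{j-1}$, and on the components $i^s,\zeta^s_1,\dots,\zeta^s_{j-1}$ of
all samples $\xi^s$. These variables are jointly independent of
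$(v_j,(\zeta_j^s)_{s\ge1})$, and they determine $c_{j-1}$ and the answers to the
first $(j-1)n$ queries.

Fewer than $n$ further queries precede $x_t$. The answer to each of them is
determined by the $b$ signs in one block $P_{i^s}\zeta_j^s$, whether the sample is
fresh or reused. So $x_t$ is a function of a string $\omega\in\{\pm1\}^N$, $N=nb$,
which lists the signs of distinct entries of $(\zeta^s_j)_{s\ge1}$, read
adaptively. If fewer than $N$ entries are read, we pad the string with unread ones.

Given $v_j$, the probability of the string $\omega$ is $2^{-N}W$, where
\[
 W=\prod_{a=1}^N\Bigl(1+\frac{\omega_a\chi_a}{S}\Bigr).
\]
Here $\chi_a\in\{\pm1\}$ is the sign of the coordinate of $v_j$ that corresponds to
the $a$-th entry read. It is a function of $v_j$ and
$\omega_1,\dots,\omega_{a-1}$. Let $\PP_0$ be the law under which $v_j$ and
$\omega$ are independent and uniform, so that $W$ is the density of the true law
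with respect to $\PP_0$. Averaging over $\omega_N,\omega_{N-1},\dots,\omega_1$ in
turn gives
\[
 \EE_0W^2=(1+S^{-2})^N\le e^{nb/S^2}\le e^{d/8}.
\]

Under $\PP_0$, the vector $u=(x_t-c_{j-1})/r_j$ is independent of $v_j$. The event
$x_t\in B_j$ means $\|u-v_j\|<1/2$. It implies
\[
 \ip{u}{v_j}>\frac12\Bigl(\|u\|^2+\frac34\Bigr)\ge\frac{\sqrt3}{2}\|u\|,
\]
and in particular $u\ne0$. Hoeffding's inequality gives
$\PP_0(x_t\in B_j)\le e^{-3d/8}$. By Cauchy--Schwarz, the conditional probability
of $x_t\in B_j$ under the true law is at most
$\sqrt{e^{d/8}e^{-3d/8}}=e^{-d/8}$. Averaging over the conditioning completes the
proof.
\end{proof}

By Lemma~\ref{lem:miss} and the choice of $d$, with probability at least $1/2$ we
have $x_t\notin B_{j(t)}$ for all $t\le T+1$. On this event, \eqref{eq:agree} and
induction on $t$ show that the simulated run coincides with the true run. In
particular, $\hat x=x_{T+1}\notin B_J$, so
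\[
 \|\hat x-x^*\|^2\ge\frac{r_J^2}{4}=\frac{49}{256}R^2\,64^{-(J-1)}
 \ge\frac{R^2}{6}\,64^{-T/n}.
\]
This has probability at least $1/2$ for random $v_1,\dots,v_J$, and hence for some
fixed choice of them. Lemma~\ref{lem:valid} and \eqref{eq:n} finish the proof. \qed

\subsection*{Proof of Corollary~\ref{cor:minimax}}

The upper bounds follow from Corollary~\ref{cor:upper}, since
Assumption~\ref{as:hypo} implies \eqref{eq:star} and each iteration uses two
queries. For the lower bound, suppose that $T$ queries suffice. Parts (a) and (b)
of Theorem~\ref{th:lower} give
\[
 T\ge\frac{L}{\mu\log4}\log\frac{R^2}{\eps},\qquad
 T\ge\frac{\sigma^2}{16\mu^2\eps}.
\]
This proves the claim if $\rho<648\mu$. Otherwise, part (c) gives
$\eps\ge\frac{R^2}{12}64^{-10^5\mu^2T/(L\rho)}$. Since $R^2/\eps\ge144$, we conclude
that
\[
 T\ge\frac{L\rho}{2\cdot10^5\mu^2\log64}\,\log\frac{R^2}{\eps}.
\]
The maximum of these three bounds is at least a constant multiple of
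\eqref{eq:main}. \qed

\end{document}
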